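\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremN}{Theorem}
\theoremstyle{definition}
\newtheorem*{definitionN}{Definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{construction}[lemma]{Construction}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\newcommand\bA{{\mathbb A}}
\newcommand\bB{{\mathbb B}}
\newcommand\bC{{\mathbb C}}
\newcommand\bD{{\mathbb D}}
\newcommand\bE{{\mathbb E}}
\newcommand\bF{{\mathbb F}}
\newcommand\bG{{\mathbb G}}
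\newcommand\bH{{\mathbb H}}
\newcommand\bK{{\mathbb K}}
\newcommand\bL{{\mathbb L}}
\newcommand\bM{{\mathbb M}}
\newcommand\bN{{\mathbb N}}
\newcommand\bO{{\mathbb O}}
\newcommand\bP{{\mathbb P}}
\newcommand\bR{{\mathbb R}}
\newcommand\bS{{\mathbb S}}
\newcommand\bT{{\mathbb T}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\fgl{{\mathfrak{gl}}}
\newcommand\fl{{\mathfrak l}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fx{{\mathfrak x}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}

\title{Type-I permanence characterizes compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A second-countable locally compact group $\bG$ is type-I-preserving if $\bN\rtimes\bG$ is of type I whenever $\bN$ is, and linearly type-I-preserving if this holds whenever $\bN$ is a finite-dimensional representation. Chirvasitu described such groups within several special classes. We characterize them with no structural assumption: (a) $\bG$ is type-I-preserving exactly when it is compact; (b) the conclusion holds for all abelian $\bN$ exactly when $\bG$ is almost connected and its finite-dimensional representations are completely reducible; (c) $\bG$ is linearly type-I-preserving exactly when every morphism from a finite-index open subgroup to a group $(\bC^{\times})^n$ has compact image and type-I kernel.

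  The last criterion becomes explicit in many cases. An almost connected group satisfies it if and only if its identity component does not surject onto $\bR$. The Lie groups that satisfy it are, up to finite index, the products of a connected group with compact abelianization and a discrete abelian group of bounded exponent.
\end{abstract}

\noindent {\em Key words: locally compact group; type I; semidirect product; Lie group; algebraic group; locally closed orbit; character}

\vspace{.5cm}

\noindent{MSC 2020: 22D10; 22D05; 22D12; 22D25; 22E15; 20G20; 46L05}

\tableofcontents

\section*{Introduction}

A locally compact group (always second-countable here) is {\it of type I} if each of its factor representations is a multiple of an irreducible one; see \cite{bh} for background. The property passes from $\bN$ to $\bE$ in an extension
\begin{equation*}
  \{1\}\to \bN\to \bE\to \bG\to \{1\}
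\end{equation*}
with $\bG$ compact (\cite{kal}, \cite[Corollary 2.3]{chi}). It need not do so for $\bG=\bR$, as Mautner's group $\bC^2\rtimes\bR$ shows \cite{am}. In \cite{chi}, Chirvasitu asks how close this permanence comes to singling out the compact groups, and introduces two notions to that end.

\begin{definitionN}
  The group $\bG$ is
  \begin{itemize}
  \item {\it type-I-preserving} if every continuous action of $\bG$ on a type-I group $\bN$ gives a type-I group $\bN\rtimes\bG$;
  \item {\it linearly type-I-preserving} if every finite-dimensional real representation $V$ of $\bG$ gives a type-I group $V\rtimes\bG$.
  \end{itemize}
\end{definitionN}

The answers obtained there concern particular classes of groups.
\begin{itemize}
\item Type-I preservation forces compactness for discrete-by-(compact Lie) groups and for nilpotent groups \cite[Theorem 3.8 and Proposition 3.13]{chi}.
\item Linear type-I preservation is characterized among discrete, abelian, connected nilpotent and connected solvable Lie groups \cite[Corollary 3.9, Propositions 3.11 and 3.22, Theorem 3.24]{chi}.
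\item It holds for connected linear semisimple Lie groups, and there are criteria for discrete-by-compact groups \cite[Proposition 3.21 and Theorem 3.8]{chi}.
\end{itemize}
Caprace and Carter \cite{cc} have since extended the examples in \cite{chi} of cocompact normal subgroups that fail to inherit the type-I property. We know of no later progress on the two classification problems, which we treat here for arbitrary groups. The first has the simplest possible answer (Theorem \ref{th:cpct}).

\begin{theoremN}
  A group is type-I-preserving if and only if it is compact. In fact, every non-compact $\bG$ acts on a metabelian type-I Lie group $\bN$ so that $\bN\rtimes\bG$ is not of type I.
\end{theoremN}

One cannot replace `metabelian' by `abelian', and the exceptions can be described exactly (Theorem \ref{th:ab}).

\begin{theoremN}
  The group $\bN\rtimes\bG$ is of type I for every continuous action of $\bG$ on an abelian group $\bN$ if and only if $\bG$ is almost connected and all of its finite-dimensional representations are completely reducible.
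\end{theoremN}

The linear problem turns out to be governed by one-dimensional representations of {\it cofinite} (that is, closed finite-index) subgroups (Theorem \ref{th:lin}).

\begin{theoremN}
  A group is linearly type-I-preserving if and only if every morphism from one of its cofinite subgroups to $(\bC^{\times})^n$, $n\ge 0$, has compact image and type-I kernel.
\end{theoremN}

Call $\bG$ {\it character-compact} if it meets the requirement on images. For large classes of groups the requirement on kernels reduces to $\bG$ itself being of type I, or disappears. The next statement collects Theorem \ref{th:simple} and Corollaries \ref{cor:almconn} and \ref{cor:lie}; $\bG_0$ is the identity component.

\begin{theoremN}
  \leavevmode
  \begin{enumerate}[(1)]
  \item Suppose that $\bG_0$ is Lie (for instance, trivial), or that $\bG/\bG_0$ is locally elliptic. Then $\bG$ is linearly type-I-preserving if and only if it is type-I and character-compact.
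  \item An almost connected group is linearly type-I-preserving if and only if $\bG_0$ does not surject onto $\bR$.
  \item A Lie group is linearly type-I-preserving if and only if $\bG_0$ has compact abelianization and $\bG$ has a cofinite subgroup $\bG_0\times\bD$, with $\bD$ discrete abelian of bounded exponent.
  \end{enumerate}
\end{theoremN}

We have not been able to decide whether the equivalence in (1) holds for all groups; see Remark \ref{re:open}.

Several ingredients come from earlier work. The lamplighter groups of Lemma \ref{le:open} appear in the proof of \cite[Theorem 3.8]{chi}, Lemma \ref{le:cent} sharpens \cite[Proposition 2.7]{chi}, and the irrational windings used throughout go back to Mautner. The idea of reaching type-I subgroups through derived Lie algebras, by way of Chevalley's algebraicity theorem, is due to Dixmier \cite{dix} and was developed by Pukanszky \cite{puk}.

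\section{Preliminaries}\label{se:prel}

Groups are second-countable and locally compact, and morphisms, actions and representations are continuous. Surjective morphisms are therefore open. Lie groups may have countably many components. We write $Z(\bG)$ for the center, $\bG_{ab}:=\bG/\overline{[\bG,\bG]}$, and $[x,y]:=xyx^{-1}y^{-1}$. A group is {\it almost connected} if $\bG/\bG_0$ is compact, and {\it locally elliptic} if each compact subset lies in a compact subgroup. The Pontryagin dual $\widehat V$ of a finite-dimensional real vector space is identified with its linear dual $V^*$.

The type-I property passes to quotients, open subgroups and finite products \cite[Proposition 6.E.21]{bh}. It lifts from closed cocompact normal subgroups, as recalled above, and so it is insensitive to cofinite inclusions. Discrete type-I groups are virtually abelian \cite{thoma}. Linear type-I preservation passes to quotients and is likewise insensitive to cofinite inclusions \cite[Lemmas 3.4 and 3.6]{chi}. We use these facts freely, along with the following two theorems.

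\begin{theorem}[Glimm \cite{glm}, Gootman \cite{goot}]\label{th:gg}
  Let $\bG$ act on an abelian group $\bN$. Then $\bN\rtimes\bG$ is of type I if and only if all $\bG$-orbits in $\widehat\bN$ are locally closed and all of their stabilizers are of type I.
\end{theorem}

Here $C^*(\bN\rtimes\bG)\cong C_0(\widehat\bN)\rtimes\bG$. Gootman's theorem is phrased in terms of the orbit space being $T_0$, and Glimm's equates this with local closedness of the orbits.

\begin{theorem}[{Dixmier \cite[Proposition 2.1]{dix}; see also \cite[Chapter I]{puk}}]\label{th:dix}
  A connected Lie group whose Lie algebra is isomorphic to that of a real linear algebraic group is of type I.
\end{theorem}

The structure theory we need is in \cite{iw,mz,hoch}.
\begin{itemize}
\item[(S1)] Every group has an open almost connected subgroup. An almost connected group has arbitrarily small compact normal subgroups with Lie quotient. Consequently, a surjection of $\bG$ onto a connected Lie group is already surjective on $\bG_0$. Extensions of Lie groups by Lie groups are Lie, as are groups admitting an injective morphism to a Lie group.
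\item[(S2)] Let $\bG$ be connected. It has a largest compact normal subgroup, and the corresponding quotient is Lie. It is the product of any compact normal subgroup and the centralizer of that subgroup. Finally, there are arbitrarily small compact normal subgroups $\bK$ with $\bG=\bK\, j(\bL)$ for some morphism $j$ from a simply connected Lie group $\bL$.
\item[(S3)] An extension with compact quotient whose kernel is a vector group splits.
\item[(S4)] A connected abelian group is the product of a vector group and a compact group. Hence a connected group $\bG$ has a largest vector quotient. That quotient vanishes if and only if $\bG_{ab}$ is compact, if and only if $\bG$ does not surject onto $\bR$.
\end{itemize}

A subgroup of $GL(V)$ is {\it almost algebraic} if it has finite index in the group of real points of its Zariski closure. We recall the following from \cite[\S 7]{borel}, \cite[Chapter 3]{ov} and \cite[\S 3.1]{zim}.
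\begin{itemize}
\item[(A1)] Almost algebraic groups are closed and have finitely many components. They are stable under intersections and under images by algebraic morphisms. Their orbits in algebraic representations are locally closed.
\item[(A2)] (Chevalley) For any Lie subalgebra $\fl\le\fgl(V)$, the derived algebra $[\fl,\fl]$ is algebraic and equals the derived algebra of the algebraic hull of $\fl$.
\item[(A3)] A compact subgroup of $GL(V)$ is the full group of real points of its Zariski closure.
\end{itemize}

We also need a descent principle. In contrast to \cite[Proposition 2.7]{chi}, it places no type-I or closedness condition on the second factor.

\begin{lemma}\label{le:cent}
  Let $\bN$ be a closed subgroup of a type-I group $\bE$. Let $j:\bP\to\bE$ be a morphism whose image centralizes $\bN$, and suppose $\bN\, j(\bP)$ is open. Then $\bN$ is of type I.
\end{lemma}
\begin{proof}
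  We may assume that $\bE=\bN\, j(\bP)$ and that $j$ is injective. Then $\bD:=j^{-1}(\bN)$ is closed and central in $\bP$, $j(\bD)$ is central in $\bN$, and
  \begin{equation*}
    \bE\cong(\bN\times\bP)/\{(j(d)^{-1},d)\ |\ d\in\bD\}.
  \end{equation*}
  Let $\sigma$ be a factor representation of $\bN$, so that $\sigma\circ j$ is given on $\bD$ by a character $\chi$. Disintegrating $\Ind_{\bD}^{\bP}\chi$ provides an irreducible representation $\tau$ of $\bP$ in which $\bD$ acts by $\chi$. The outer tensor product of $\sigma$ and $\tau$ descends to $\bE$, so the algebra $\sigma(\bN)''\,\overline{\otimes}\,B(\mathcal H_{\tau})$ that it generates is of type I. The same then holds for its corner $\sigma(\bN)''$.
\end{proof}

As a first application, cocompactness can be removed from \cite[Propositions 2.8 and 2.19]{chi}.

\begin{corollary}
  A discrete normal subgroup $\bN$ of a type-I group $\bE$ is of type I if either $\bE$ is Lie or $\bN$ is finitely generated.
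\end{corollary}
\begin{proof}
  Each element of $\bN$ has an open centralizer, which therefore contains $\bE_0$. In both cases the centralizer of $\bN$ is thus open, and can serve as $\bP$ in Lemma \ref{le:cent}.
\end{proof}

\section{Type-I preservation and compactness}\label{se:cpct}

\begin{theorem}\label{th:cpct}
  The following conditions on a group $\bG$ are equivalent.
  \begin{enumerate}[(a)]
  \item $\bG$ is compact.
  \item $\bG$ is type-I-preserving.
  \item $\bN\rtimes\bG$ is of type I for every action of $\bG$ on a metabelian type-I Lie group $\bN$.
  \end{enumerate}
\end{theorem}

The proof rests on three constructions. Each produces an orbit that meets some closed set $Y$ in a subset that is dense but not open in $Y$. Such an orbit is not locally closed, so Theorem \ref{th:gg} rules out the type-I property.

\begin{lemma}\label{le:open}
  If $\bG$ is not almost connected, it acts on a discrete abelian group $\bN$ so that $\bN\rtimes\bG$ is not of type I.
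\end{lemma}
\begin{proof}
  By (S1) there is an open subgroup $\bO\le\bG$ of infinite index. Set $X:=\bG/\bO$ and $\bN:=\bigoplus_X\bZ/2$, so that $\widehat\bN=(\bZ/2)^X$.

  A group is not a finite union of cosets of infinite-index subgroups \cite{neu}, so any finite subset of $X$ can be translated off any other. Hence any non-empty open subset of $\widehat\bN$ has a translate meeting any other, and Baire's theorem provides a dense orbit. No orbit is open, because a non-empty open set contains both finitely and infinitely supported functions.
\end{proof}

\begin{lemma}\label{le:aff}
  Suppose $\bG$ acts affinely on a vector group $W\ne 0$, and every translation is implemented by an element of $\bG$. Then $\bG$ acts on $\bN:=W\times\bZ^2$ so that $\bN\rtimes\bG$ is not of type I.
\end{lemma}
\begin{proof}
  Write the affine action as $x\mapsto\pi(g)x+b(g)$ and fix an irrational number $\theta$. The cocycle identity for $b$ shows that
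  \begin{equation*}
    g\cdot(x,m,n):=\big(\pi(g)x+(m+\theta n)b(g),\ m,\ n\big)
  \end{equation*}
  defines an action by automorphisms. On $\widehat\bN=W^*\times\bR^2/\bZ^2$, precomposition with $g$ is the map
  \begin{equation*}
    (\xi,\tau)\mapsto\big(\xi\circ\pi(g),\ \tau+\xi(b(g))\,(1,\theta)\big).
  \end{equation*}
  For $\xi\ne0$, the orbit of $(\xi,0)$ therefore meets the torus $\{\xi\}\times\bR^2/\bZ^2$ exactly in the irrational winding $\bR\,(1,\theta)$.
\end{proof}

\begin{lemma}\label{le:ray}
  Suppose $\bG$ has a finite-dimensional real representation $V$ in which the orbit of some $v\ne0$ contains $\bR_{>0}v$. Then $\bG$ acts on a metabelian type-I Lie group $\bN$ so that $\bN\rtimes\bG$ is not of type I.
\end{lemma}
\begin{proof}
  Let the generator of $\bZ$ act on $V_{\bC}:=V\otimes_{\bR}\bC$ as multiplication by $\lambda:=2e^{i}$. Let $W$ be the real dual of $V_{\bC}$, and put $\bN:=W\rtimes\bZ$. Since $|\lambda|\ne1$, the $\bZ$-orbits in $\widehat W=V_{\bC}$ are locally closed, and $\bN$ is of type I.

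  The actions of $\bG$ and $\bZ$ on $W$ commute, so $\bG$ acts on $\bN$ and
  \begin{equation*}
    \bN\rtimes\bG\cong W\rtimes(\bZ\times\bG).
  \end{equation*}
  Let $\Omega\subset V_{\bC}$ be the $(\bZ\times\bG)$-orbit of $v$. Because $\bG v\subseteq V$ and $V\cap\bC v=\bR v$, we have
  \begin{equation*}
    \lambda^{\bZ}\,\bR_{>0}\,v\ \subseteq\ \Omega\cap\bC v\ \subseteq\ \lambda^{\bZ}\,\bR\, v.
  \end{equation*}
  The set on the left is dense in $\bC v$, and the set on the right has empty interior.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cpct}]
  The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) are clear. Suppose $\bG$ is not compact; we show that (c) fails. By Lemma \ref{le:open} we may assume that $\bG$ is almost connected. Condition (c) passes to quotients, so by (S1) we may further assume that $\bG$ is Lie, with finitely many components. Let $\bH$ be the solvable radical of $\bG_0$.

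  {\bf Case (1): $\bG/\bH$ is not compact.} By Weyl's theorem the semisimple Lie algebra $\mathfrak s:=\Lie(\bG/\bH)$ is not compact, so it has a non-zero restricted root. There are thus $h,v\in\mathfrak s$ with $[h,v]=v\ne0$. The adjoint $\bG$-orbit of $v$ contains $e^tv$ for all $t\in\bR$, and Lemma \ref{le:ray} applies.

  {\bf Case (2): $\bG/\bH$ is compact.} The terms $\bH^{(i)}$ of the closed derived series of $\bH$ are connected, normal in $\bG$, and eventually trivial. Take the largest $i$ for which $\bG/\bH^{(i)}$ is compact. The connected abelian group $\bH^{(i)}/\bH^{(i+1)}$ is then not compact, so its largest vector quotient $W$ is non-zero. By (S3), $\bG$ has a quotient $W\rtimes\bK$ with $\bK$ compact. Lemma \ref{le:aff} applies to the resulting affine action on $W$.
\end{proof}

\section{Linear type-I preservation}\label{se:lin}

A {\it monomial} representation of $\bG$ will be a finite direct sum of representations induced from one-dimensional complex representations of cofinite subgroups.

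\begin{theorem}\label{th:lin}
  The following conditions on a group $\bG$ are equivalent.
  \begin{enumerate}[(a)]
  \item $\bG$ is linearly type-I-preserving.
  \item $V\rtimes\bG$ is of type I for every monomial representation $V$.
  \item For every cofinite $\bH\le\bG$ and every $n\ge0$, every morphism $\bH\to(\bC^{\times})^n$ has compact image and type-I kernel.
  \end{enumerate}
\end{theorem}

The two halves of (c) play different roles. The condition on images will make orbits locally closed (\S\ref{subse:alg}), and the condition on kernels will control stabilizers (\S\ref{subse:stab}).

\subsection{Algebraicity of linear images}\label{subse:alg}

\begin{definition}
  A group is {\it character-compact} if every morphism from one of its cofinite subgroups to $\bC^{\times}$ has compact image.
\end{definition}

This property passes to quotients and to cofinite subgroups.

\begin{lemma}\label{le:abq}
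  Let $\bG$ be character-compact. Then its discrete abelian quotients have bounded exponent, and every morphism from $\bG$ to an abelian Lie group with finitely many components has compact image.
\end{lemma}
\begin{proof}
  Let $\bD$ be a discrete abelian quotient. Its characters have countable compact images, hence finite ones. The compact group $\widehat\bD$ is thus torsion, and has bounded exponent by Baire's theorem. So does $\bD$.

  Now let $\varphi:\bG\to\bA$ be a morphism as in the statement. The abelian Lie group $\bG/\ker\varphi$ has the form $\bR^a\times\bT^b\times\bD$ with $\bD$ discrete. Character-compactness gives $a=0$ and $\bD$ of some finite exponent $m$. The $m$-torsion subgroup of $\bA$ is finite, so $\varphi(\bG)$ is compact.
\end{proof}

\begin{proposition}\label{pr:alg}
  Let $\bG$ be character-compact, and either connected or of type I. Let $\pi:\bG\to GL(V)$ be a finite-dimensional representation. Then
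  \begin{enumerate}[(1)]
  \item $\pi(\bG)$ is almost algebraic;
  \item for $\bM:=\pi(\bG)_0$, the group $\bM':=[\bM,\bM]$ is almost algebraic and $\bM/\bM'$ is a torus.
  \end{enumerate}
\end{proposition}
\begin{proof}
  The group $\bL:=\bG/\ker\pi$ is Lie; denote its Lie algebra by $\fl\le\fgl(V)$. The discrete group $\bL/\bL_0$ is virtually abelian, by Thoma's theorem if $\bG$ is of type I. Both claims are insensitive to passing to a cofinite subgroup. We may therefore assume that $\bL/\bL_0$ is abelian and that the Zariski closure $\mathbf X$ of $\pi(\bG)$ is Zariski-connected. Put $\fx:=\Lie(\mathbf X(\bR))$.

  {\bf Step (1): $[\fx,\fx]\le\fl$.} By Lemma \ref{le:abq}, $\bL/\bL_0$ has some finite exponent $m$. Let $\mathbf Y$ be the Zariski closure of the image of $\bL_0$. The map $x\mapsto x^m$ sends $\pi(\bG)$ into $\mathbf Y$, and hence sends all of $\mathbf X$ into $\mathbf Y$. Its differential at the identity is invertible, so $\mathbf Y=\mathbf X$. Thus $\fx$ is the algebraic hull of $\fl$, and $[\fx,\fx]=[\fl,\fl]$ by (A2).

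  {\bf Step (2): $\fl=\fx$.} The group $\bA:=(\mathbf X/[\mathbf X,\mathbf X])(\bR)$ is an abelian Lie group with finitely many components. The image of $\bG$ in $\bA$ is Zariski-dense, and it is compact by Lemma \ref{le:abq}. By (A3) it is all of $\bA$. In particular $\bA$ is compact, and $\fl$ surjects onto $\Lie(\bA)=\fx/[\fx,\fx]$. Together with Step (1), this gives $\fl=\fx$.

  It follows that $\pi(\bG)$ contains $\mathbf X(\bR)_0$, which proves (1). Moreover $\bM'=[\mathbf X,\mathbf X](\bR)_0$, and $\bM/\bM'$ is a finite cover of the torus $\bA_0$. This proves (2).
\end{proof}

\subsection{Stabilizers and the general criterion}\label{subse:stab}

The stabilizers we must examine contain the kernel of the representation, about which little is known. We will enlarge the representation until its kernel commutes with a Lie group covering the derived group of its image.

\begin{construction}\label{con:setup}
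  Let $\bG$ and $\pi:\bG\to GL(V)$ be as in Proposition \ref{pr:alg}. Choose a compact subgroup $\bK\le\bG_0\cap\ker\pi$, normal in $\bG$, with $\bG_0/\bK$ Lie. If $\bG_0$ is Lie we take $\bK=\{1\}$. Otherwise we intersect $\ker\pi$ with the largest compact normal subgroup of $\bG_0$. Set
  \begin{equation*}
    \rho:=\pi\oplus\Ad:\bG\to GL(V)\times GL\big(\Lie(\bG_0/\bK)\big),\qquad \bN:=\ker\rho,\qquad \bM:=\rho(\bG).
  \end{equation*}
  By Proposition \ref{pr:alg}, $\bM$ is almost algebraic. We replace $\bG$ by the cofinite subgroup $\rho^{-1}(\bM_0)$, which does not affect whether $V\rtimes\bG$ is of type I. Thus $\bM$ is connected and $\bM/\bM'$ is a torus.

  Let $\bB$ be the identity component of the centralizer of $\bK$ in $\bG_0$, and let $\bA:=Z(\bK)$. Both are closed and normal in $\bG$. By (S1) and (S2) we have $\bG=\bN\bG_0$ and $\bG_0=\bK\bB$. Since $\bK\le\bN$,
  \begin{equation}\label{eq:nb}
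    \bG=\bN\bB.
  \end{equation}
  The group $\bN$ acts trivially on the connected Lie group $\bG_0/\bK$, so
  \begin{equation}\label{eq:comm}
    [\bN,\bB]\le\bK\cap\bB\le\bA.
  \end{equation}
  As $\bA$ commutes with $\bB$, for every $n\in\bN$ the map $x\mapsto[n,x]$ is a morphism from $\bB$ to the abelian group $\bA$. Hence {\it $\bN$ centralizes $[\bB,\bB]$}.

  Finally, apply (S2) to $\bB$, with a compact normal subgroup small enough to lie in $\ker\rho$. This gives a simply connected Lie group $\bL$ and a morphism $j:\bL\to\bB$ with $\rho j(\bL)=\bM$. Put $\bP:=[\bL,\bL]$, a closed connected subgroup of $\bL$. Then
  \begin{equation}\label{eq:np}
    j(\bP)\text{ centralizes }\bN\qquad\text{and}\qquad\rho^{-1}(\bM')=\bN\, j(\bP).
  \end{equation}
\end{construction}

\begin{proposition}\label{pr:stab}
  In the setting of Construction \ref{con:setup}, if $\bN$ is of type I then so is $V\rtimes\bG$.
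\end{proposition}
\begin{proof}
  The action of $\bG$ on $V^*$ factors through an algebraic representation of $\bM$. By (A1) its orbits are locally closed, and its stabilizers have the form $\rho^{-1}(\bF)$ with $\bF\le\bM$ almost algebraic. By Theorem \ref{th:gg} it suffices to show that every such $\rho^{-1}(\bF)$ is of type I.

  {\bf Step (1): reduction to connected subgroups of $\bM'$.} The group $\bF\bM'$ is the image of $\bF\ltimes\bM'$ under an algebraic morphism, so it is closed. Thus $\bF/(\bF\cap\bM')$ is a closed subgroup of the torus $\bM/\bM'$. Since $\bF\cap\bM'$ has finitely many components, $\bF_1:=(\bF\cap\bM')_0$ is normal and cocompact in $\bF$. It is therefore enough to prove that $\rho^{-1}(\bF_1)$ is of type I.

  {\bf Step (2): lifting $\bF_1$ to a type-I Lie group.} Write $\fl:=\Lie(\bL)$, $\fp:=[\fl,\fl]$ and $\delta:=d(\rho j)$. Let $\bP_1$ be the connected Lie subgroup of $\bP$, with its Lie topology, whose Lie algebra is
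  \begin{equation*}
    \fp_1:=\{x\in\fp\ |\ \delta(x)\in\Lie(\bF)\}.
  \end{equation*}
  Since $\delta(\fp)=\Lie(\bM')$, we have $\rho j(\bP_1)=\bF_1$.

  Ado's theorem provides a faithful representation $\alpha:\fl\to\fgl(Y)$. Identify $\fl$ with its image under $\alpha\oplus\delta$. Then $\fp$ is an algebraic Lie algebra by (A2), and hence so is
  \begin{equation*}
    \fp_1=\fp\cap\big(\fgl(Y)\oplus\Lie(\bF)\big).
  \end{equation*}
  By Theorem \ref{th:dix}, $\bP_1$ is of type I.

  {\bf Step (3): conclusion.} By \eqref{eq:np}, the group $\rho^{-1}(\bF_1)=\bN\, j(\bP_1)$ is a quotient of the type-I group $\bN\times\bP_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lin}]
  The implication (a) $\Rightarrow$ (b) is trivial.

  {\bf (b) $\Rightarrow$ (c).} Let $\bH$ be cofinite, and let $\chi=(\chi_i):\bH\to(\bC^{\times})^n$ act diagonally on $\bC^n$. The real dual $V$ of $\bC^n$ is again a sum of one-dimensional complex representations, so $W:=\Ind_{\bH}^{\bG}V$ is monomial. The open subgroup $W\rtimes\bH$ of $W\rtimes\bG$ surjects onto $V\rtimes\bH$, which is therefore of type I.

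  The point $(1,\dots,1)\in\bC^n=\widehat V$ has orbit $\chi(\bH)$ and stabilizer $\ker\chi$. By Theorem \ref{th:gg}, $\ker\chi$ is of type I and $\chi(\bH)$ is a locally closed, hence closed, subgroup of $(\bC^{\times})^n$. This holds for every $\chi$.

  If $\chi(\bH)$ were not compact, some $|\chi_i|$ would be non-trivial. Its image is closed, so $\bH$ would surject onto $\bZ$ or $\bR$. Both of these groups map to $\bT^2$ with non-closed image, a contradiction.

  {\bf (c) $\Rightarrow$ (a).} The group $\bG$ is character-compact, and of type I by the case $n=0$. Given $\pi:\bG\to GL(V)$, apply Construction \ref{con:setup}. The group $\rho^{-1}(\bM')$ is the kernel of a morphism from a cofinite subgroup onto the torus $\bM/\bM'$, so it is of type I by (c). By \eqref{eq:np} and Lemma \ref{le:cent}, $\bN$ is of type I. Proposition \ref{pr:stab} finishes the proof.
\end{proof}

\subsection{Dispensing with the kernel condition}\label{subse:simple}

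We begin with an observation on extending morphisms to $\bR$.

\begin{lemma}\label{le:ext}
  Suppose that either $\bG$ is almost connected, or $\bG$ is character-compact and type-I with $\bG/\bG_0$ locally elliptic. If $\bG_0$ surjects onto $\bR$, then so does a cofinite subgroup of $\bG$.
\end{lemma}
\begin{proof}
  Let $W\ne0$ be the largest vector quotient of $\bG_0$. The conjugation action of $\bG$ on $W$ factors through the totally disconnected group $\bG/\bG_0$, so its image in $GL(W)$ is countable. That image is compact in the first case and almost algebraic in the second, hence finite in both. Passing to a cofinite subgroup, we may assume the action is trivial.

  By (S3), the morphism $\bG_0\to W$ now extends to every open almost connected subgroup of $\bG$. The extension is unique, because compact groups have no non-trivial morphisms to $W$. These subgroups form a directed cover of $\bG$, so the extensions glue.
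\end{proof}

\begin{theorem}\label{th:simple}
  Assume that $\bG$ satisfies one of the following conditions.
  \begin{enumerate}[(1)]
  \item $\bG_0$ is a Lie group.
  \item No open subgroup of $\bG$ has a non-trivial morphism to $\bR$.
  \item $\bG/\bG_0$ is locally elliptic.
  \end{enumerate}
  Then $\bG$ is linearly type-I-preserving if and only if it is type-I and character-compact.
\end{theorem}
\begin{proof}
  Necessity is part of Theorem \ref{th:lin}. Assume that $\bG$ is type-I and character-compact, fix a representation, and apply Construction \ref{con:setup}. Conditions (1) to (3) pass to cofinite subgroups. By Proposition \ref{pr:stab} we need only show that $\bN$ is of type I.

  {\bf Case (1).} Here $\bK$ is trivial, so $\bB$ centralizes $\bN$ by \eqref{eq:comm}. Apply Lemma \ref{le:cent} to \eqref{eq:nb}.

  {\bf Case (2): the commutator pairing.} By Lemma \ref{le:ext}, applied to an open almost connected subgroup, $\bG_0$ does not surject onto $\bR$. Neither does $\bB$, since $\bB/(\bB\cap\bK)\cong\bG_0/\bK$ and $\bK$ is compact. Thus $\bB_{ab}$ is compact and connected, and its dual $\widehat{\bB_{ab}}$ is discrete and torsion-free.

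  Fix a character $\lambda$ of the compact abelian group $\bA$. Its stabilizer $\bO\le\bG$ is open, so it contains $\bB$, and \eqref{eq:nb} gives $\bO=(\bN\cap\bO)\bB$. By \eqref{eq:comm} we can define
  \begin{equation*}
    c:\bN\cap\bO\to\widehat{\bB_{ab}},\qquad c(n)(x):=\lambda([n,x]).
  \end{equation*}
  This is a morphism, since $[nn',x]=n[n',x]n^{-1}\,[n,x]$ and $\lambda$ is $\bO$-invariant. We claim that $c$ is trivial.

  {\bf Case (2): $c$ vanishes on $\bN\cap\bB$.} The connected group $\overline\bB:=\bB/(\bB\cap\ker\lambda)$ is a central extension of $\bG_0/\bK$ by a closed subgroup $\overline\bA$ of $\bS^1$, and so it is Lie. For $n\in\bN\cap\bB$, the map $x\mapsto[n,x]$ sends $\overline\bB$ into the identity component of $\overline\bA$. We must show that this map is trivial, and may assume that $\overline\bA=\bS^1$.

  Let $\widetilde\bB$ be the universal cover of $\overline\bB$. Connected normal Lie subgroups of a simply connected Lie group are simply connected. The identity component of the preimage of $\overline\bA$ is thus a central copy of $\bR$. For a lift $\widetilde n$ of $n$, the map $x\mapsto[\widetilde n,x]$ is a morphism from $\widetilde\bB$ to that copy. It annihilates the center of $\widetilde\bB$, so it descends to a morphism $\overline\bB\to\bR$. It is therefore trivial.

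  {\bf Case (2): conclusion.} We now know that $c$ factors through $(\bN\cap\bO)/(\bN\cap\bB)\cong\bO/\bB$. Morphisms to $\bR$ separate the points of a discrete torsion-free abelian group, and $\bO$ has no non-trivial morphisms to $\bR$. Hence $c$ is trivial, as claimed.

  In other words, in the type-I group $\bO/\ker\lambda$ the image of $\bB$ centralizes $(\bN\cap\bO)/\ker\lambda$. By Lemma \ref{le:cent} the latter group is of type I, for every $\lambda\in\widehat\bA$.

  Finally, a factor representation of $\bN$ is supported over a single $\bN$-orbit in the discrete space $\widehat\bA$, say that of $\lambda$. By Mackey's theorem \cite{mack} it is induced from a representation of $\bN\cap\bO$ that has an isomorphic commutant and in which $\bA$ acts by $\lambda$. That representation factors through $(\bN\cap\bO)/\ker\lambda$, so both are of type I.

  {\bf Case (3).} A non-trivial morphism from an open subgroup to $\bR$ is non-trivial on $\bG_0$, because $\bG/\bG_0$ is locally elliptic. By Lemma \ref{le:ext} a cofinite subgroup would then surject onto $\bR$, contrary to character-compactness. So we are in Case (2).
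\end{proof}

For almost connected groups the type-I hypothesis is automatic as well.

\begin{corollary}\label{cor:almconn}
  An almost connected group $\bG$ is linearly type-I-preserving if and only if $\bG_0$ does not surject onto $\bR$.
\end{corollary}
\begin{proof}
  Necessity follows from Lemma \ref{le:ext} and Theorem \ref{th:lin}. For sufficiency, $V\rtimes\bG_0$ is normal and cocompact in $V\rtimes\bG$, so we may assume that $\bG$ is connected. It then has compact abelianization and is character-compact. Given a representation $V$, apply Construction \ref{con:setup}.

  If $\bG$ is Lie, then $\bN\le\ker\Ad$ is central, hence abelian, and Proposition \ref{pr:stab} applies.

  In general we reduce to a Lie quotient, as in \cite{lips}. The compact group $\bK$ is normal in the connected group $V\rtimes\bG$, which must act trivially on the discrete set of irreducible representations of $\bK$. A factor representation of $V\rtimes\bG$ thus restricts on $\bK$ to a multiple of one irreducible $\sigma$, and factors through $V\rtimes(\bG/\ker\sigma)$. The group $\bG/\ker\sigma$ is Lie, so the previous case applies.
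\end{proof}

\begin{corollary}\label{cor:lie}
  A Lie group $\bG$ is linearly type-I-preserving if and only if $\bG_0$ has compact abelianization and $\bG$ has a cofinite subgroup $\bG_0\times\bD$, with $\bD$ discrete abelian of bounded exponent.
\end{corollary}
\begin{proof}
  {\bf ($\Leftarrow$).} The group $\bG_0$ is of type I by Corollary \ref{cor:almconn}. So $\bG_0\times\bD$ is of type I, and it is clearly character-compact. Apply Theorem \ref{th:simple} (1).

  {\bf ($\Rightarrow$).} Let $\bH$ be the centralizer of $\bG_0$. By Proposition \ref{pr:alg}, $\Ad(\bG)$ has finitely many components, so $\bG_0\bH$ is cofinite. By Thoma's theorem and Lemma \ref{le:abq}, we may pass to a cofinite subgroup and assume that $\bG=\bG_0\bH$ and that $\bH/Z(\bG_0)\cong\bG/\bG_0$ is abelian of finite exponent $m$.

  Commutators in $\bH$ are then central and of order dividing $m$. Hence $h\mapsto h^{2m}$ is a morphism $\bH\to Z(\bG_0)$; let $\bD_1$ be its kernel. The center of a connected Lie group is a product of a vector group, a torus and a finitely generated abelian group. Its $2m$-torsion is therefore finite, and its $2m$-th powers have finite index. The first fact shows that $\bD_1\cap\bG_0$ is finite, so that $\bD_1$ is discrete. The second shows that $\bG_0\bD_1$ is cofinite.

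  By Lemma \ref{le:cent}, $\bD_1$ is of type I, hence virtually abelian. Abelian groups of bounded exponent are direct sums of cyclic groups, and so are residually finite. Thus $\bD_1$ has a finite-index abelian subgroup $\bD$ meeting $\bG_0$ trivially, and $\bG_0\times\bD$ is cofinite. Its quotient $\bG_0$ is linearly type-I-preserving, and has compact abelianization by Corollary \ref{cor:almconn}.
\end{proof}

\begin{remark}\label{re:open}
  We do not know whether every character-compact type-I group is linearly type-I-preserving, that is, whether Theorem \ref{th:simple} holds with no side condition. A counterexample would have a non-Lie identity component and a quotient $\bG/\bG_0$ that is not locally elliptic. Some open subgroup would map non-trivially to $\bR$, although no cofinite subgroup does. Excluding this appears to need information on totally disconnected type-I groups, whose structure is only partly understood \cite{ckm,hm}.
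\end{remark}

\section{Abelian kernels}\label{se:ab}

Only one of the three constructions in Section \ref{se:cpct} uses a non-abelian group. We now determine when that is unavoidable.

\begin{theorem}\label{th:ab}
  The following conditions on a group $\bG$ are equivalent.
  \begin{enumerate}[(a)]
  \item $\bN\rtimes\bG$ is of type I for every action of $\bG$ on an abelian group $\bN$.
  \item $\bG$ is almost connected and its finite-dimensional representations are completely reducible.
  \end{enumerate}
\end{theorem}
\begin{proof}
  {\bf (a) $\Rightarrow$ (b).} By Lemma \ref{le:open}, $\bG$ is almost connected. It is also linearly type-I-preserving, so every finite-dimensional representation $\pi$ has almost algebraic image, by Theorem \ref{th:lin} and Proposition \ref{pr:alg}.

  Suppose $\pi$ is not completely reducible. The Zariski closure $\mathbf X$ of $\pi(\bG)$ then has a non-trivial unipotent radical $\mathbf U$, and $\mathbf X=\mathbf U\rtimes\mathbf Y$ over $\bR$ \cite{most}. This gives an affine action of $\mathbf X(\bR)$ on $W:=(\mathbf U/[\mathbf U,\mathbf U])(\bR)\ne0$, in which $\mathbf U(\bR)$ implements all translations. The group $\mathbf U(\bR)$ is connected and so lies in $\pi(\bG)$. Lemma \ref{le:aff} now contradicts (a).

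  We prove (b) $\Rightarrow$ (a) in four steps.

  {\bf Step (1): $\bG$ can be assumed connected.} Since $\bN\rtimes\bG_0$ is normal and cocompact in $\bN\rtimes\bG$, it suffices to check that $\bG_0$ satisfies (b). Let $\pi$ be a finite-dimensional representation of $\bG_0$. By (S1) there is a compact normal $\bK\trianglelefteq\bG$ with $\bG/\bK$ Lie and $\pi$ trivial on $\bK\cap\bG_0$. Then $\pi$ extends to the cofinite normal subgroup $\bH:=\bG_0\bK$, trivially on $\bK$. The representation $\Ind_{\bH}^{\bG}\pi$ is completely reducible. By Clifford's theorem so is its restriction to $\bH$, which contains $\pi$.

  {\bf Step (2): $\bG':=\overline{[\bG,\bG]}$ is cocompact and linearly type-I-preserving.} An affine action of $\bG$ on $V$ linearizes to a representation on $V\oplus\bR$, and an invariant complement to $V$ gives a fixed point. So every continuous $1$-cocycle with values in a finite-dimensional representation is a coboundary. In particular $\bG$ does not surject onto $\bR$, and $\bG/\bG'$ is compact.

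  If the connected group $\bG'$ had a non-zero largest vector quotient $W$, then (S3) would give a quotient $W\rtimes\bK$ of $\bG$, acting affinely on $W$ with no fixed point. So it does not, and Corollary \ref{cor:almconn} applies to $\bG'$.

  {\bf Step (3): an equivariant splitting.} Let $\bG$ act on an abelian group $\bN$, and write $X:=\widehat\bN$ additively. Let $\bA$ be the largest compact subgroup of the identity component $X_0$, and put $V:=X_0/\bA$. The connected group $\bG$ acts trivially on $\bA$, because $\widehat\bA$ is discrete. By (S4) there is a morphism $s_0:V\to X_0$ splitting the projection. Define
  \begin{equation*}
    c(g):=g\circ s_0\circ g^{-1}-s_0:V\to\bA.
  \end{equation*}
  For each $\lambda\in\widehat\bA$, the map $g\mapsto\lambda\circ c(g)$ is a continuous cocycle with values in $\widehat V=V^*$. It therefore equals $g\mapsto g\xi_{\lambda}-\xi_{\lambda}$ for a unique $\xi_{\lambda}$ in the invariant complement of the fixed vectors of $V^*$. By uniqueness, $\lambda\mapsto\xi_{\lambda}$ is additive, so it is dual to a morphism $t:V\to\bA$. Then $c(g)=t\circ g^{-1}-t$, and $s:=s_0-t$ is an equivariant splitting. Thus $X_0=s(V)\times\bA$ equivariantly.

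  {\bf Step (4): conclusion.} Let $x\in X$. As $\bG$ is connected, the cocycle $g\mapsto gx-x$ takes values in $X_0$. Its $s(V)$-component is the coboundary of some $s(v)$. Its $\bA$-component is a morphism $\bG\to\bA$, and so vanishes on $\bG'$. Hence $x_0:=x-s(v)$ is fixed by $\bG'$.

  The point $x$ thus lies in the closed set $x_0+s(V)$, which is $\bG'$-equivariantly homeomorphic to $V$. By Step (2) and Theorem \ref{th:gg}, applied to $V^*\rtimes\bG'$, the $\bG'$-orbit of $x$ is locally closed and has type-I stabilizer. Theorem \ref{th:gg} now shows that $\bN\rtimes\bG'$ is of type I. It is normal and cocompact in $\bN\rtimes\bG$, which is therefore of type I too.
\end{proof}

\begin{example}
  The three preservation properties are distinct already for connected Lie groups.
  \begin{itemize}
  \item A non-compact connected semisimple Lie group, linear or not, satisfies the conditions of Theorem \ref{th:ab} but is not type-I-preserving. So `metabelian' cannot be replaced by `abelian' in Theorem \ref{th:cpct}.
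  \item The groups $\bR^2\rtimes SO(2)$ and $\bR^2\rtimes SL(2,\bR)$ are linearly type-I-preserving by Corollary \ref{cor:almconn}. By Lemma \ref{le:aff}, each has a non-type-I semidirect product with $\bR^2\times\bZ^2$.
  \end{itemize}
\end{example}

\end{document}
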